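\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\RR{\mathbb{R}}
\newcommand\cR{\mathcal{R}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\tq{\tilde q}
\newcommand\tr{\tilde r}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Strichartz estimates with resonances and trapping]{Global-in-Time Strichartz Estimates without Loss on Asymptotically Hyperbolic Manifolds: Threshold Resonances and Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which admissible global-in-time Strichartz estimates hold on an arbitrary non-trapping asymptotically hyperbolic manifold. All of them hold modulo the finite-dimensional space of resonant states at the bottom of the continuous spectrum. If this space is non-trivial, the homogeneous $L^q_tL^r_z$ estimate itself holds exactly when $q\geq4$, and the inhomogeneous one exactly when $1/q+1/\tq\leq1/2$. For arbitrary trapping, we prove that the global homogeneous estimate is equivalent to the unit-time estimate, boundedness of the cutoff resolvent at high energy, and the same threshold condition. Endpoints are included. As an application, we find the powers for which small data $L^2$ scattering survives a resonance.
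\end{abstract}

\maketitle

\section{Introduction}

Chen \cite{Chen} proved global-in-time Strichartz estimates on asymptotically hyperbolic manifolds under two hypotheses: there is no resonance at the bottom of the continuous spectrum, and no geodesic is trapped. In this paper we remove the first hypothesis and find the exact range of exponents that results. We replace the second by a necessary and sufficient condition.

Let $(X,g)$ be a connected asymptotically hyperbolic manifold of dimension $n+1\geq2$, with boundary defining function $x$ and Laplacian $\Delta\geq0$. Consider the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=F(u),\qquad u(0)=f\in L^2(X),
\end{equation}
where $F(0)=0$, $|F(u)-F(v)|\leq C(|u|^{\gamma-1}+|v|^{\gamma-1})|u-v|$ and $1<\gamma\leq1+4/(n+1)$. A global solution \emph{scatters} if $\|u(t)-e^{it\Delta}u_\pm\|_{L^2}\to0$ as $t\to\pm\infty$ for some $u_\pm\in L^2$. For small data, scattering is governed by the linear problem
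\begin{equation}\label{linear}
i\partial_tu+\Delta u=F(t,z),\qquad u(0)=f.
\end{equation}
As in \cite{Chen}, a pair $(q,r)$ is called \emph{admissible} if
\begin{equation}\label{adm}
\frac2q+\frac{n+1}r\geq\frac{n+1}2,\qquad q\geq2,\quad r>2,\quad(q,r)\neq(2,\infty).
\end{equation}
Both exponents are then finite. The Strichartz estimate for admissible pairs $(q,r)$ and $(\tq,\tr)$ is
\begin{equation}\label{str}
\|u\|_{L^q(\RR;L^r(X))}\leq C\big(\|f\|_{L^2(X)}+\|F\|_{L^{\tq'}(\RR;L^{\tr'}(X))}\big).
\end{equation}
In global estimates for \eqref{linear}, $f$ and $F(t)$ are always taken orthogonal to the $L^2$ eigenfunctions of $\Delta$.

Put $H=\Delta-n^2/4$, and let $R(\lambda)$ be the continuation of $(H-\lambda^2)^{-1}$ from $\im\lambda<0$. The space of \emph{resonant states}
$$\cR=\{\phi\in x^{n/2}C^\infty(\bar X):H\phi=0\}$$
is finite-dimensional and lies in $L^r$ for every $r>2$. It is trivial exactly when $R(\lambda)$ has no pole at $0$ (Lemma \ref{threshold}). Chen's theorem \cite[Theorem 1]{Chen} states that \eqref{str} holds for all admissible pairs if $X$ is non-trapping and $\cR=0$. Our first result makes no assumption on $\cR$.

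\begin{theorem}[Strichartz estimates]\label{main}
Let $X$ be non-trapping, and let $(q,r)$ and $(\tq,\tr)$ be admissible.
\begin{itemize}
\item[(a)] With the quotient norm on $L^r/\cR$,
$$\|u\|_{L^q(\RR;L^r/\cR)}\leq C\big(\|f\|_{L^2}+\|F\|_{L^{\tq'}(\RR;L^{\tr'})}\big).$$
\item[(b)] Suppose $\cR\neq0$. Then \eqref{str} with $F=0$ holds if and only if $q\geq4$, and \eqref{str} with $f=0$ holds if and only if $1/q+1/\tq\leq1/2$.
\end{itemize}
\end{theorem}

Non-trapping manifolds with $\cR\neq0$ exist in every dimension (Example \ref{example}). The next result makes no assumption on the geodesic flow either.

\begin{theorem}[Arbitrary trapping]\label{criterion}
Let $X$ be any asymptotically hyperbolic manifold, and let $(q,r)$ be admissible. Then \eqref{str} with $F=0$ holds if and only if all of the following hold:
\begin{itemize}
\item[(i)] $\|e^{it\Delta}f\|_{L^q([0,1];L^r)}\leq C\|f\|_{L^2}$ for all $f\in L^2$;
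\item[(ii)] $\sup_{\lambda\geq1}\|\chi R(\lambda)\chi\|_{L^2\to L^2}<\infty$ for every $\chi\in C_c^\infty(X)$;
\item[(iii)] $\cR=0$ or $q\geq4$.
\end{itemize}
Moreover, assume {\rm(ii)}, and assume {\rm(i)} for two admissible pairs $(q,r)$ and $(\tq,\tr)$. If $q=\tq=2$, assume also that \eqref{str} holds for all data with $[0,1]$ in place of $\RR$. Then conclusions {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold for these pairs.
\end{theorem}

When the cutoff resolvent decays, the same proof needs estimates only on shorter time intervals, where they are known.

\begin{theorem}[Mild trapping]\label{mild}
Conclusions {\rm(a)} and {\rm(b)} of Theorem \ref{main} hold for admissible pairs in each of the following cases. The resolvent bounds are assumed for every $\chi\in C_c^\infty(X)$ and all $\lambda\geq2$.
\begin{itemize}
\item[(1)] $\|\chi R(\lambda)\chi\|\leq C_\chi\lambda^{-\kappa}$ for some $0<\kappa\leq1$, and both pairs satisfy $2\kappa/q+(n+1)/r\geq(n+1)/2$.
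\item[(2)] $\|\chi R(\lambda)\chi\|\leq C_\chi\lambda^{-1}\log\lambda$, the sectional curvature is non-positive, and the two pairs are not both the endpoint $(2,2(n+1)/(n-1))$.
\end{itemize}
\end{theorem}

For the nonlinear equation, the dividing power is the cubic one.

\begin{theorem}[$L^2$ scattering]\label{scattering}
Let $X$ be non-trapping, with no eigenvalues, and let $1<\gamma\leq1+4/(n+1)$. If $\cR=0$ or $(n,\gamma)=(1,3)$, then for small $f\in L^2$ the problem \eqref{NLS} has a unique solution in $C(\RR;L^2)\cap L^{\gamma+1}(\RR\times X)$, and this solution scatters. In every other case, the equation with $F(u)=|u|^{\gamma-1}u$ has standing waves of arbitrarily small $L^2$ norm, and they do not scatter.
\end{theorem}

The case $\cR=0$ of Theorem \ref{scattering} is \cite[Theorem 2]{Chen}.

We now compare these statements with earlier work. The range \eqref{adm} goes back to the results on hyperbolic space of Anker and Pierfelice \cite{AP} and Ionescu and Staffilani \cite{IS}. Bouclet \cite{Bouclet1} proved local-in-time estimates on asymptotically hyperbolic manifolds. Burq, Guillarmou and Hassell \cite{BGH} obtained global estimates on convex cocompact hyperbolic manifolds whose limit set has dimension $\delta<n/2$. Huang, Sogge, Tao and Zhang \cite{HSTZ} treated negatively curved even asymptotically hyperbolic surfaces, for $1/q+1/r=1/2$, and Wang \cite{Wang} removed the evenness. In all of these global results $\cR=0$.

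Every negatively curved asymptotically hyperbolic surface satisfies the resolvent bound in Theorem \ref{mild}(2) \cite{Tao,Wang}. On such surfaces we therefore settle every admissible estimate, with or without a resonance. The bound also holds on Zariski dense convex cocompact hyperbolic manifolds with $\delta\leq n/2$, by \cite[Theorem 1.6]{BLT} and the maximum principle \cite[Lemma 4.7]{Burq}. This includes the borderline $\delta=n/2$, where $\cR\neq0$ \cite{Patterson}. We do not decide whether (i) and (ii) hold for every hyperbolic trapped set. The double endpoint excluded from Theorem \ref{mild}(2) would follow from a version for bounded geometry of the estimate of Huang and Quinn \cite{HQ}, which is proved for compact manifolds.

At low energy, a resonance contributes a finite-rank term of size $|t|^{-1/2}$, as it does for Schr\"odinger operators on $\RR^3$ \cite{JK}. This explains the exponent $4$. Most of the work is at high energy. There we combine short-time estimates with local smoothing, following \cite{ST,BGH}, and we apply Chen's theorem on auxiliary manifolds, as \cite{HSTZ} does for surfaces. Such gluing arguments usually rely on the Christ--Kiselev lemma, which fails at $q=2$, and we use two devices in its place. First, at frequency $1/h$ and time scale $T$, we cut the solution off at distance $T/h$. This makes the commutator small enough to be treated by Minkowski's inequality. Second, we use the radiation condition to write a retarded solution as a derivative of a free solution plus a square integrable error. Incoming and outgoing waves are separated for the same purpose, but microlocally, in \cite{HZ,Chen}.

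The paper is organized as follows. Section \ref{sec:res} concerns the resolvent, and Section \ref{sec:prop} decomposes the propagator. Section \ref{sec:low} treats low energies, and Sections \ref{sec:energy} and \ref{sec:map} treat high energies. Theorems \ref{main}--\ref{mild} are proved in Section \ref{sec:str}, and Theorem \ref{scattering} in Section \ref{sec:nls}.

\section{The resolvent on asymptotically hyperbolic manifolds}\label{sec:res}

The manifold $X$ is the interior of a compact manifold with boundary $\bar X$, the metric $x^2g$ is smooth on $\bar X$, and $|dx|_{x^2g}=1$ on $\partial X$. Put $\rho=-\log x$. We choose $x$ so that, on $\{\rho\geq0\}$,
\begin{equation}\label{collar}
g=d\rho^2+e^{2\rho}k_\rho,\qquad\nabla^2\rho\geq\tfrac12e^{2\rho}k_\rho,
\end{equation}
where $k_\rho$ is a family of metrics on $\partial X$ that is smooth in $x\in[0,1]$. The inequality is arranged by multiplying $x$ by a large constant. The volume forms satisfy $\partial_\rho(dk_\rho)=b\,dk_\rho$ with $b\in xC^\infty$.

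An unmarked norm is that of $L^2(X)$. For $0<h\leq1$ we put $\|w\|_{W^s_h}=\|(1+h^2\Delta)^{s/2}w\|$ and $W^s=W_1^s$. Since $X$ has bounded geometry, the Sobolev inequality and interior elliptic estimates on balls of radius comparable to $h$ give
\begin{align}
\|w\|_{L^r}&\leq Ch^{-(n+1)(1/2-1/r)}\|w\|_{W^1_h}&&\text{for $r$ as in \eqref{adm}},\label{sob}\\
h\|\nabla w\|_{L^p}&\leq C\big(\|w\|_{L^p}+h^2\|\Delta w\|_{L^p}\big)&&\text{for }1<p<\infty.\label{grad}
\end{align}

Let $X_0^2$ be the blow-up of $\bar X^2$ at the boundary of the diagonal, and let $x_L,x_R$ define its left and right faces. We use the following known facts.

\begin{proposition}\label{known}
{\rm(a) (\cite{MM,G1}; see also \cite[Theorem 2.1]{BP}.)} The resolvent $R(\lambda)$ is meromorphic in $\im\lambda<1/2$, with poles of finite rank. Its kernel is
$$R_{\rm diag}(\lambda)+(x_Lx_R)^{n/2+i\lambda}a_1(\lambda)+(xx')^{n/2+i\lambda}a_2(\lambda).$$
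Here $R_{\rm diag}$ is a holomorphic family of order $-2$ in the small $0$-calculus, and $a_1,a_2$ are meromorphic with values in $C^\infty(X_0^2)$ and $C^\infty(\bar X^2)$. For $f\in C_c^\infty(X)$, the function $x^{-n/2-i\lambda}R(\lambda)f$ is meromorphic with values in $C^\infty(\bar X)$.

{\rm(b) (\cite{Mazzeo,G1,Bouclet2}.)} The operator $H$ has finitely many eigenvalues, all negative, and the rest of its spectrum is absolutely continuous. There are no poles of $R(\lambda)$ in $\RR\setminus\{0\}$.

{\rm(c) (\cite{Vodev}; see \cite[Theorem 2.1]{G2}.)} If $X$ is non-trapping, then $x^{1/2}R(\lambda)x^{1/2}$ is norm continuous up to the real axis for $|\re\lambda|\geq1$, and for real $|\lambda|\geq1$
\begin{equation}\label{nontrap}
|\lambda|\,\|x^{1/2}R(\lambda)f\|+\|x^{1/2}\nabla R(\lambda)f\|\leq C\|x^{-1/2}f\|.
\end{equation}
\end{proposition}

Let $P_c$ be the projection onto the orthogonal complement of the eigenfunctions.

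\begin{lemma}[Threshold expansion]\label{threshold}
The space $\cR$ has a finite real basis $\{\phi_j\}$ such that, with $\Pi=\sum_j\phi_j\otimes\phi_j$,
\begin{equation}\label{laurent}
R(\lambda)P_c=\frac{\Pi}{i\lambda}+A(\lambda).
\end{equation}
For any admissible pairs, $A(\lambda):L^{\tr'}\to L^r$ is holomorphic near $\{\im\lambda\leq0\}$.
\end{lemma}

\begin{proof}
Near the boundary of the diagonal, $x_Lx_R\approx xx'(x+x'+|y-y'|)^{-2}$ in boundary coordinates $y$. Elsewhere $x_Lx_R\approx xx'$. Schur's test with the weight $x^{n/2}$ shows that the kernel $(x_Lx_R)^s$ is bounded on $L^2$ for $s>n/2$. For $s=0$ it maps $L^1$ to $L^\infty$. By interpolation it maps $L^{p'}$ to $L^p$ when $p>2$ and $s>n/p$.

Take $p=\min(r,\tr)$. Since $R_{\rm diag}$ maps $W^{-1}$ to $W^1$, it follows that $R(\lambda):L^{p'}\to L^p$ is meromorphic near $\{\im\lambda\leq0\}$. Put $J=(1+\Delta)^{-1}$ and $\zeta=1+n^2/4+\lambda^2$. Then
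$$R(\lambda)=J+\zeta J^2+\zeta^2JR(\lambda)J.$$
The operator $J$ is bounded on every $L^s$ and from $W^{-1}$ to $W^1$. Hence it maps $L^p$ to $L^r$ and $L^{\tr'}$ to $L^{p'}$. So $R(\lambda):L^{\tr'}\to L^r$ is meromorphic too. The eigenfunctions lie in $W^1$, and the factor $P_c$ removes their poles.

Since $0$ is not an eigenvalue, $\mu^2R(-i\mu)\to0$ strongly as $\mu\downarrow0$. The pole at $0$ is therefore at most simple. The finite-rank operator $\Pi=\lim_{\mu\downarrow0}\mu R(-i\mu)P_c$ is real, symmetric and non-negative, and it maps $C_c^\infty$ into $\cR$. Hence $\Pi=\sum\phi_j\otimes\phi_j$ with real, linearly independent $\phi_j\in\cR$.

Suppose $f\in C_c^\infty$ is orthogonal to every $\phi_j$. Then $R(\lambda)f$ is regular at $0$, so $f=Hu$ with $u\in x^{n/2}C^\infty(\bar X)$. For $\phi\in\cR$, the boundary term in Green's formula for $u$ and $\phi$ on $\{x\geq\epsilon\}$ is $O(\epsilon)$. Thus $\langle f,\phi\rangle=0$, and so the $\phi_j$ span $\cR$.
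\end{proof}

A \emph{model} is a non-trapping asymptotically hyperbolic manifold with no eigenvalues and with $\cR=0$. We use Chen's theorem only on the following models, which are small perturbations of hyperbolic space.

\begin{lemma}[Models at infinity]\label{models}
Every point of $\partial X$ has a neighbourhood in $\bar X$ which is isometric, smoothly up to the boundary, to an open subset of a compactified model.
\end{lemma}

\begin{proof}
Choose coordinates $y$ centred at the point, with $k_{ij}(0,0)=\delta_{ij}$. Let $\zeta$ be a compactly supported cutoff on the closed upper half-space, equal to $1$ near the origin. For small $\epsilon\geq0$ put
$$g_\epsilon=x^{-2}\Big(dx^2+|dy|^2+\zeta(x,y)\big(k_{ij}(\epsilon x,\epsilon y)-\delta_{ij}\big)dy^idy^j\Big).$$
For $\epsilon>0$ and near the origin, this is the pull-back of $g$ by a dilation.

Pass to the unit ball and let $\sigma=(1-|z|^2)/2$. Each $g_\epsilon$ is asymptotically hyperbolic. The metric $\sigma^2g_\epsilon$ is smooth in $(\epsilon,z)$ on the closed ball, and is Euclidean at $\epsilon=0$. So the curvature of $g_\epsilon$ tends uniformly to $-1$, and $g_\epsilon$ is non-trapping for small $\epsilon$.

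The smooth function $\sigma^{-n/2}H_\epsilon\sigma^{n/2}$ vanishes on the boundary. Write it as $\sigma V_\epsilon$. A direct computation gives $V_0=n/2$, so $V_\epsilon\geq n/4$ for small $\epsilon$. The ground state substitution $u=\sigma^{n/2}v$ now gives $H_\epsilon\geq n\sigma/4$ as quadratic forms. Hence there are no eigenvalues, and $\|\sigma^{1/2}(H_\epsilon+\mu^2)^{-1}\sigma^{1/2}\|\leq4/n$ for all $\mu>0$. Thus $\Pi=0$.
\end{proof}

Fix a finite partition of unity $1=\chi_0+\sum_{j\geq1}\chi_j$, smooth on $\bar X$, with $\chi_0\in C_c^\infty(X)$. For $j\geq1$ we take $\chi_j$ supported in $\{\rho\geq2\}$ and in a neighbourhood from Lemma \ref{models}, with model $X_j$. Smoothness on $\bar X$ gives
\begin{equation}\label{chij}
|\nabla\chi_j|+|\Delta\chi_j|\leq Cx.
\end{equation}

\begin{example}\label{example}
Let $p(s)$ be smooth, odd, positive for $s>0$, and equal to $n/2$ for large $s$. Assume also that $p'<n^2/4$ and $p'(0)=n^2/(4n+4)$. Then $(p^2-p'+n^2/4)/(np)$ is $1/s$ plus a smooth odd function. So it equals $w'/w$ for a smooth odd function $w$ with $w'(0)=1$.

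The metric $ds^2+w(s)^2g_{\mathbb S^n}$ on $\RR^{n+1}$ is asymptotically hyperbolic, because $w=ce^s$ for large $s$. It is non-trapping, because $w'>0$ makes $s^2$ strictly convex. The function $\phi=\exp(-\int_0^sp)$ solves $\phi''+n(w'/w)\phi'+n^2\phi/4=0$ and is a multiple of $e^{-ns/2}$ for large $s$. Thus $\cR\neq0$. There are no eigenvalues, since $\phi>0$.
\end{example}

\section{Schr\"odinger propagators via the resolvent}\label{sec:prop}

Multiplication by $e^{-itn^2/4}$ replaces $\Delta$ by $H$ in \eqref{linear}. With $D_t=-i\partial_t$, the equation becomes $(H-D_t)u=F$. Its forward solution operator is
$$\cG F(t)=-i\int_{-\infty}^te^{i(t-s)H}F(s)\,ds.$$
The adjoint $\cG^*$ is the backward solution operator, and
\begin{equation}\label{difference}
(\cG-\cG^*)F(t)=-i\int_\RR e^{i(t-s)H}F(s)\,ds.
\end{equation}
The map $F(t)\mapsto\overline{F(-t)}$ intertwines $\cG$ and $\cG^*$. It preserves all our norms, and also the support of the Fourier transform $\hat F(\tau)$ in time. So $\cG$ and $\cG^*$ obey the same estimates, and by duality we may exchange $(q,r)$ and $(\tq,\tr)$ in them. The Duhamel term in \eqref{linear} is $\cG(1_{t>0}F)+\cG^*(1_{t<0}F)$. It is therefore enough to estimate $e^{itH}P_c$ and $\cG P_c$, and by density we may do so on test functions.

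Inserting $e^{-\epsilon(t-s)}$ in $\cG$ gives the Fourier multiplier $(H-\tau+i\epsilon)^{-1}$. Hence $\cG P_c$ has the multiplier
$$R(\lambda(\tau))P_c,\qquad\lambda(\tau)=(\tau-i0)^{1/2},$$
and on $\tau>0$ the multiplier of $\cG$ is $R(\sqrt\tau)$.

We decompose in $\tau$, since this commutes with spatial cutoffs; compare \cite{HQ}. Choose $0\leq\beta\in C_c^\infty((1/2,2))$ with $\sum_{l\in\mathbb Z}\beta(2^{-l}\tau)=1$ for $\tau>0$. Let $h$ run over the numbers $2^{-l/2}\leq h_0$, where $h_0$ is small, and put
$$\theta(\tau)=1-\sum_h\beta(h^2|\tau|),\qquad\Omega_h=[h^{-2}/4,\,4h^{-2}].$$
We call $F$ \emph{$h$-localized} if $\hat F$ is supported in $\Omega_h$. We write $\cT_h$ for the set of $F$ with $\hat F\in C_c^\infty(\Omega_h^\circ\times X)$.

\begin{lemma}[Elliptic terms]\label{elliptic}
Let each of $(q,r)$ and $(\tq,\tr)$ be admissible or equal to $(\infty,2)$. If $\hat v$ is supported in $|\tau|\leq4h^{-2}$, then
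$$\|v\|_{L^qL^r}\leq Ch^{-1}\|v\|_{L^2W^1_h},\qquad\|v\|_{L^2W_h^{-1}}\leq Ch^{-1}\|v\|_{L^{\tq'}L^{\tr'}}.$$
Consequently, on such functions, a multiplier of norm $O(h^2)$ from $W_h^{-1}$ to $W_h^1$ is uniformly bounded from $L^{\tq'}L^{\tr'}$ to $L^qL^r$.
\end{lemma}

\begin{proof}
Bernstein's inequality in time and \eqref{sob}, or their duals, give the factor $h^{-1+2/q-(n+1)(1/2-1/r)}$ or its analogue for $(\tq,\tr)$. It is at most $h^{-1}$.
\end{proof}

\begin{lemma}[Summation]\label{sum}
Let $(q,r)$ and $(\tq,\tr)$ be admissible.
\begin{itemize}
\item[(a)] If $\beta(h^2D_t)\cG:L^1L^2\to L^qL^r$ is bounded uniformly in $h$, then $(1-\theta(H))e^{itH}P_c:L^2\to L^qL^r$ is bounded.
\item[(b)] If $\beta(h^2D_t)\cG:L^{\tq'}L^{\tr'}\to L^qL^r$ is bounded uniformly in $h$, then $(1-\theta(D_t))\cG P_c$ is bounded between the same spaces.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde\beta\in C_c^\infty((1/4,4))$ equal $1$ on the support of $\beta$, and let $\hat v_h$ be supported where $|\tau|\in\Omega_h$. The Littlewood--Paley inequality in time for mixed Lebesgue spaces and Minkowski's inequality give
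$$\Big\|\sum_hv_h\Big\|^2_{L^qL^r}\leq C\sum_h\|v_h\|^2_{L^qL^r},\qquad\sum_h\|\tilde\beta(h^2|D_t|)F\|^2_{L^{\tq'}L^{\tr'}}\leq C\|F\|^2_{L^{\tq'}L^{\tr'}}.$$
Lemma \ref{elliptic} applies to the multipliers $\beta(-h^2\tau)(H-\tau)^{-1}P_c$ and $\beta(h^2\tau)(H-\tau)^{-1}(1-P_c)$. This proves (b).

For (a), apply $\beta(h^2D_t)$ to \eqref{difference} with $F(s)=1_{[0,1]}(s)e^{isH}f$. This bounds $\beta(h^2H)e^{itH}:L^2\to L^qL^r$ uniformly. Now use the first inequality above and the spectral theorem.
\end{proof}

\section{Dispersive estimates for Schr\"odinger propagators at low energy}\label{sec:low}

\begin{proposition}[Dispersive estimates]\label{low}
On any asymptotically hyperbolic manifold, $\theta(D_t)\cG P_c$ is convolution in time with a kernel
\begin{equation}\label{K}
K(t)=c_01_{t>1}\,t^{-1/2}\,\Pi+O(\langle t\rangle^{-3/2}),\qquad c_0=\pi^{-1/2}e^{-i\pi/4}.
\end{equation}
The error is measured from $L^{\tr'}$ to $L^r$, for any admissible pairs. Moreover,
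\begin{equation}\label{Khom}
\theta(H)e^{itH}P_c=i\big(K(t)-K(-t)^*\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{laurent}, $(H-\tau+i\epsilon)^{-1}P_c=O(|\tau|^{-1/2})$ on the support of $\theta$, uniformly for small $\epsilon>0$. So $K$ is the inverse Fourier transform of
$$\frac{\theta(\tau)}{i\lambda(\tau)}\Pi+\theta(\tau)\lambda(\tau)A'(0)+\theta(\tau)\big(A(\lambda(\tau))-\lambda(\tau)A'(0)\big).$$
The last term has two integrable derivatives in $\tau$, and contributes $O(\langle t\rangle^{-2})$.

The function $1/(i\lambda(\tau))$ is the Fourier transform of $c_0t_+^{-1/2}$. Since $\check\theta$ is a Schwartz function of integral $1$, the convolution $\check\theta*t_+^{-1/2}$ equals $1_{t>1}t^{-1/2}+O(\langle t\rangle^{-3/2})$, and its derivative is $O(\langle t\rangle^{-3/2})$. As $\lambda(\tau)=i\tau/(i\lambda(\tau))$, this handles the first two terms. Formula \eqref{Khom} follows from \eqref{difference}.
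\end{proof}

\section{Energy estimates for the resolvent at high energy}\label{sec:energy}

Fix a non-decreasing $\eta\in C^\infty(\RR)$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Fix $\chi\in C_c^\infty(X;[0,1])$ equal to $1$ on $\{\rho\leq2\}$. For $0<h\leq T$ with $h\leq1$, define
\begin{gather*}
\omega=\eta(\rho)\big(T^{-1/2}x^{h/(2T)}+h^{-1/2}x^{1/2}\big),\qquad m=\omega+T^{-1/2}(1-\eta(\rho)),\\
\|u\|_m^2=\|mu\|^2+h^2\|m\nabla u\|^2.
\end{gather*}
All constants below are independent of $h$ and $T$.

Choose $c>0$ so that $\chi$ and $\chi_0$ are supported in $\{\rho\leq c\}$, and put $\psi=1-\eta(h\rho/T-c)$. Then $\psi=1$ on these supports, $m\geq C^{-1}T^{-1/2}$ on the support of $\psi$, and $|\nabla\psi|+|\Delta\psi|\leq Ch/T$. Together with \eqref{chij}, this gives
\begin{align}
T^{-1/2}\|\psi u\|+T^{1/2}\|[H,\psi]u\|&\leq C\|u\|_m,\label{comm0}\\
h^{1/2}\|x^{-1/2}[H,\chi_j]u\|&\leq C\|u\|_m\qquad(j\geq1).\label{commj}
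\end{align}

The next estimate holds for arbitrary trapping. It is a Morawetz estimate, related to the exterior resolvent bounds of Cardoso and Vodev \cite{CV}.

\begin{proposition}[Morawetz estimate]\label{morawetz}
There is $\epsilon_0>0$ with the following property. If $0<h\leq T$ and $hT\leq\epsilon_0$, there is a first-order differential operator $M$, with $|Mv|+|M^*v|\leq C(|v|+h|\nabla v|)$, such that
\begin{equation}\label{mor}
\|u\|_m^2\leq\re\langle f,Mu\rangle+CT^{-1}\|\chi u\|^2
\end{equation}
whenever $u=R(\lambda)f$, $f\in C_c^\infty(X)$, $\lambda>0$ and $\lambda^2\in\Omega_h$. The operator $M$ does not depend on $\lambda$.
\end{proposition}

\begin{proof}
Let $Z=\nu(\rho)\partial_\rho$, where $\nu=\eta(\rho+1)(3-e^{-\rho}-e^{-h\rho/T})$. Both $\nu$ and $\nu'$ are non-negative. For $\rho\geq1$ we have $\nu\geq1$ and $h\omega^2\leq2\nu'\leq4$. So \eqref{collar} gives
$$\nabla Z=\nu'd\rho^2+\nu\nabla^2\rho\geq\tfrac18h\omega^2g\quad\text{on }X.$$
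Since $\dv Z=\nu'+(n+b)\nu$, the function $\Delta\dv Z$ is $O(\nu')$ for $\rho\geq2$ and $O(1)$ for $\rho\leq2$. In both regions it is $O(Tm^2)$.

Let $u_\infty$ be the boundary value of $x^{-n/2-i\lambda}u$, and let $\Phi$ be the integral of $|u_\infty|^2$ over $\partial X$ with the limiting metric. Integrate by parts on $\{\rho\leq\ell\}$ and let $\ell\to\infty$. Green's formula gives $\im\langle f,u\rangle=\lambda\Phi\geq0$, and Rellich's identity gives
$$\re\langle f,(Z+\tfrac12\dv Z)u\rangle=\int\nabla Z(\nabla u,\nabla\bar u)+\tfrac14\int(\Delta\dv Z)|u|^2-3\lambda^2\Phi.$$
Write $\mathcal E=(hT)^{1/2}\|u\|_m^2$. Since $h\lambda\leq2$, we obtain
\begin{equation}\label{mor1}
\tfrac18h^2\|\omega\nabla u\|^2\leq\re\langle f,(hZ+\tfrac h2\dv Z+6i)u\rangle+C\mathcal E.
\end{equation}

Each weight $\sigma\in\{\omega,m\}$ satisfies $h|\nabla\sigma|\leq C(hT)^{1/2}m$ and $h^2\sigma^2\leq C$. Pairing the equation with $h^2\sigma^2u$ therefore gives
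\begin{equation}\label{mor2}
h^2\|\sigma\nabla u\|^2-h^2(\lambda^2+n^2/4)\|\sigma u\|^2=\re\langle f,h^2\sigma^2u\rangle+O(\mathcal E).
\end{equation}
Here $1/4\leq h^2(\lambda^2+n^2/4)\leq5$. Hence
\begin{align*}
\tfrac14\|\omega u\|^2&\leq h^2\|\omega\nabla u\|^2-\re\langle f,h^2\omega^2u\rangle+C\mathcal E,\\
\|u\|_m^2&\leq12\|\omega u\|^2+12T^{-1}\|\chi u\|^2+\re\langle f,h^2m^2u\rangle+C\mathcal E.
\end{align*}
Combine these with \eqref{mor1}, and absorb $C\mathcal E$ by taking $\epsilon_0$ small.
\end{proof}

Put $B=\eta(\rho)(\partial_\rho+n/2)$. The following decomposition rests on a radiation condition estimate in the spirit of Ikebe and Sait\=o \cite{IkS}.

\begin{proposition}[Radiation condition]\label{radiation}
Let $X$ be non-trapping, and let $h\leq1/2$, $\lambda>0$, $\lambda^2\in\Omega_h$ and $f\in C_c^\infty(X)$. Then
\begin{equation}\label{split}
R(\lambda)f=\tfrac12(1+i\lambda^{-1}B)\big(R(\lambda)-R(-\lambda)\big)f+e_\lambda,
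\end{equation}
where $h^{-1}\|e_\lambda\|+\|(H-\lambda^2)e_\lambda\|_{W_h^{-1}}\leq C\|x^{-1/2}f\|$.
\end{proposition}

\begin{proof}
Normalize $\|x^{-1/2}f\|=1$ and put $u_\pm=R(\pm\lambda)f$. On $\{\rho\geq0\}$,
\begin{equation}\label{conj}
e^{n\rho/2}He^{-n\rho/2}=-\partial_\rho^2-b\,\partial_\rho+\tfrac n2b+L,\qquad L=e^{-2\rho}\Delta_{k_\rho}.
\end{equation}
A subscript $\rho$ refers to $L^2(\partial X,dk_\rho)$, and a prime denotes $\partial_\rho$. Put
$$v=e^{n\rho/2}u_+,\qquad w=v'+i\lambda v,\qquad a(\rho)=\langle Lv,v\rangle_\rho.$$
Then $w'=i\lambda w+Lv-\tilde f$, where $\tilde f=e^{n\rho/2}f+bv'-\frac n2bv$. Let $d(\rho)=e^{-\rho}\|w\|_\rho+\|\tilde f\|_\rho$. By \eqref{nontrap},
\begin{equation}\label{rad0}
\int_0^\infty\Big(e^{-\rho}\big(\|w\|_\rho^2+a\big)+e^\rho d^2\Big)\,d\rho\leq C.
\end{equation}
We have $a'=-2a+O(e^{-\rho})a+2\re\langle Lv,w\rangle_\rho$. Therefore
$$\big(\|w\|_\rho^2-a\big)'=2a+\varepsilon(\rho),\qquad|\varepsilon|\leq C\big(e^{-\rho}a+d\,\|w\|_\rho\big).$$
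Both $\|w\|_\rho$ and $a$ tend to $0$ at infinity, by Proposition \ref{known}(a). Hence
\begin{equation}\label{rad1}
\|w\|_\rho^2+2\int_\rho^\infty a\leq a(\rho)+\int_\rho^\infty|\varepsilon|.
\end{equation}
By \eqref{rad0}, $\int_0^\infty|\varepsilon|\leq C$. Integrating \eqref{rad1} over $[0,1]$ and using \eqref{rad0} again, we get $\int_0^\infty a\leq C$. Integrating it over $[0,\infty)$ then gives
$$\int_0^\infty\|w\|_\rho^2\leq C+\int_0^\infty\rho|\varepsilon|\leq C+C\Big(\int_0^\infty\|w\|_\rho^2\Big)^{1/2}.$$
The left side is finite, so it is bounded by a constant. The same argument applies to $u_-$. Using \eqref{nontrap} on $\{\rho\leq2\}$, we conclude that
\begin{equation}\label{rad2}
\|(B\pm i\lambda)u_\pm\|+\|\nabla_{\rm tan}u_\pm\|_{L^2(\rho\geq0)}\leq C,
\end{equation}
where $\nabla_{\rm tan}$ is the gradient along the level sets of $\rho$.

By definition,
$$e_\lambda=\frac{(B+i\lambda)u_+-(B-i\lambda)u_-}{2i\lambda},\qquad(H-\lambda^2)e_\lambda=f-\frac i{2\lambda}[H,B](u_+-u_-).$$
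The first formula gives $\|e_\lambda\|\leq Ch$.

By \eqref{conj}, on $\{\rho\geq2\}$ the commutator $[H,B]$ is conjugate to $b'\partial_\rho-\frac n2b'-L'$. Here $e^{2\rho}L'$ is a bounded family of second-order operators on $\partial X$ which annihilate constants. On $\{\rho\leq2\}$ the commutator is a fixed second-order operator. One integration by parts therefore shows that
$$\|[H,B]u_\pm\|_{W^{-1}}\leq C\big(\|\nabla_{\rm tan}u_\pm\|_{L^2(\rho\geq0)}+\|x\nabla u_\pm\|+\|xu_\pm\|\big)\leq C.$$
Since $\|\cdot\|_{W_h^{-1}}\leq h^{-1}\|\cdot\|_{W^{-1}}$, the second formula gives the remaining bound.
\end{proof}

\section{Mapping properties of Schr\"odinger propagators at high energy}\label{sec:map}

In this section $(q,r)$ is admissible, and $(\tq,\tr)$ is admissible or equal to $(\infty,2)$. Put
$$S=L^qL^r\cap L^{\tq}L^{\tr},\qquad N=L^{\tq'}L^{\tr'}.$$
Let $h\leq h_0\leq\epsilon_0$ and $h\leq T\leq1$. Let $U(t)=\alpha(h^2\Delta)e^{itH}$, where $0\leq\alpha\leq1$ is smooth and equals $1$ on $[1/8,8]$. The choice $\alpha\equiv1$ is allowed. The \emph{estimates on scale $T$} are
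\begin{align}
\|U(t)f\|_{S([0,T])}&\leq C\|f\|,\label{loc1}\\
\Big\|\int_0^tU(t)U(s)^*F(s)\,ds\Big\|_{S([0,T])}&\leq C\|F\|_{N([0,T])}.\label{loc2}
\end{align}
If $(\tq,\tr)=(\infty,2)$, then \eqref{loc2} follows from \eqref{loc1} by Minkowski's inequality. It also follows whenever $\tq>2$, by the Christ--Kiselev lemma \cite{CK}: a bounded integral operator from $L^{p_1}_t$ to $L^{p_2}_t$, with $p_1<p_2$ and values in Banach spaces, remains bounded when its kernel is restricted to $s<t$.

\begin{lemma}[Square integrable solutions]\label{apriori}
Assume \eqref{loc1} and \eqref{loc2}. If $v,F,G$ are $h$-localized and $(H-D_t)v=F+G$, then
$$\|v\|_S\leq C\big(\|F\|_N+T^{-1/2}\|v\|_{L^2L^2}+T^{1/2}\|G\|_{L^2W_h^{-1}}\big).$$
\end{lemma}

\begin{proof}
Put $G_1=G+iv/T$, so that $v=(H-D_t+i/T)^{-1}(F+G_1)$. Let $G_2=1_{[1/8,8]}(h^2\Delta)G_1$. Then $\|G_2\|_{L^2L^2}\leq C\|G_1\|_{L^2W_h^{-1}}$.

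For $\tau\in\Omega_h$, and on the spectral subspace where $h^2\Delta\notin[1/8,8]$, the multiplier $(H-\tau+i/T)^{-1}$ is $O(h^2)$ from $W_h^{-1}$ to $W_h^1$. By Lemma \ref{elliptic}, the terms $(1-\alpha^2(h^2\Delta))F$ and $G_1-G_2$ contribute at most $C\|F\|_N+Ch\|G_1\|_{L^2W_h^{-1}}$. This is acceptable because $h\leq T^{1/2}$. The rest of $v$ is
$$-i\int_{-\infty}^te^{-(t-s)/T}U(t)U(s)^*(F+G_2)(s)\,ds.$$
Let $I_j=[jT,(j+1)T]$. The exponential is a product of a function of $t$ and a function of $s$. So \eqref{loc1}, its dual, and \eqref{loc2} bound the $S(I_j)$ norm by
$$C\sum_{l\leq j}e^{l-j}\big(\|F\|_{N(I_l)}+T^{1/2}\|G_2\|_{L^2(I_l;L^2)}\big).$$
Since $\tq'\leq2\leq\min(q,\tq)$, Young's inequality finishes the proof.
\end{proof}

\begin{lemma}[Retarded estimates on a model]\label{mixed}
On a model, every $h$-localized $G$ satisfies
$$\|\cG G\|_S\leq Ch^{1/2}\|x^{-1/2}G\|_{L^2L^2}.$$
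\end{lemma}

\begin{proof}
By density and \eqref{nontrap} we may take $G\in\cT_h$, normalized so that $\|x^{-1/2}G\|_{L^2L^2}=1$. By \eqref{difference}, $(\cG-\cG^*)G=e^{itH}f_0$, where $f_0=-i\int e^{-isH}G(s)\,ds$ has $H$-spectrum in $\Omega_h$. Plancherel's theorem and \eqref{nontrap} give
$$\|f_0\|^2=\Big|\int\langle(\cG-\cG^*)G,G\rangle\,dt\Big|\leq Ch.$$
Apply \eqref{split} to $\hat G(\lambda^2)$. This yields
$$\cG G=\tfrac12e^{itH}f_0+\tfrac i2Be^{itH}H^{-1/2}f_0+E,$$
with $\|E\|_{L^2L^2}\leq Ch$ and $\|(H-D_t)E\|_{L^2W_h^{-1}}\leq C$.

Chen's homogeneous estimate bounds the first term in $S$ by $C\|f_0\|$. Together with \eqref{grad}, it bounds the second by
$$C\big(h^{-1}\|H^{-1/2}f_0\|+h\|\Delta H^{-1/2}f_0\|\big)\leq C\|f_0\|.$$
Chen's theorem also gives \eqref{loc1} and \eqref{loc2} on the model, with $\alpha\equiv1$ and $T=h$. So Lemma \ref{apriori} gives $\|E\|_S\leq Ch^{1/2}$.
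\end{proof}

\begin{proposition}[From short times to all times]\label{high}
Let $X$ be any asymptotically hyperbolic manifold. Assume \eqref{loc1}, \eqref{loc2}, and
\begin{equation}\label{resT}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\leq CT\qquad\text{for }\lambda>0,\ \lambda^2\in\Omega_h.
\end{equation}
Then $\|\beta(h^2D_t)\cG F\|_S\leq C\|F\|_N$. The constant depends on $h$ and $T$ only through the constants in the hypotheses.
\end{proposition}

\begin{proof}
It suffices to prove $\|\cG F\|_S\leq C\|F\|_N$ for $F\in\cT_h$.

\emph{Step 1: gluing.} Let $F,G\in\cT_h$ and $u=\cG(F+\chi G)$. Put $[u]^2=\int\|u(t)\|_m^2\,dt$, which is finite by Proposition \ref{known}(a). We claim that
\begin{equation}\label{glue}
\|u\|_S\leq C\big(\|F\|_N+T^{1/2}\|G\|_{L^2L^2}+[u]\big).
\end{equation}
We have $(H-D_t)\psi u=\psi F+\chi G+[H,\psi]u$. So Lemma \ref{apriori} and \eqref{comm0} give this bound for $\psi u$, and hence for $\chi_0u$.

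For $j\geq1$, let $R_j$ and $\cG_j$ be the operators of the model $X_j$. The identity
$$\chi_jR(\lambda)f=R_j(\lambda)\big(\chi_jf+[H,\chi_j]R(\lambda)f\big),\qquad f\in C_c^\infty(X),$$
holds for $\im\lambda<0$ and $\re\lambda\geq1$. It extends to the real axis, because the expression in parentheses is continuous in $\lambda$ with values in $x^{1/2}L^2$. Thus
$$\chi_ju=\cG_j(\chi_jF)+\cG_j\big(\chi_j\chi G+[H,\chi_j]u\big).$$
Chen's theorem bounds the first term, with Minkowski's inequality when $N=L^1L^2$. Lemma \ref{mixed} and \eqref{commj} bound the second, since $h\leq T$. This proves \eqref{glue}.

Next, integrate \eqref{mor} in $\tau=\lambda^2$. As $M$ does not depend on $\lambda$, Plancherel's theorem gives
\begin{equation}\label{mort}
[u]^2\leq\re\int\langle F+\chi G,Mu\rangle\,dt+CT^{-1}\|\chi u\|^2_{L^2L^2}.
\end{equation}

\emph{Step 2: the compact region.} Take $F=0$. By \eqref{resT}, $\|\chi u\|_{L^2L^2}\leq CT\|G\|_{L^2L^2}$. Also $\|\chi Mu\|\leq CT^{1/2}\|u\|_m$. So \eqref{mort} gives $[u]\leq CT^{1/2}\|G\|_{L^2L^2}$, and \eqref{glue} gives
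$$\|\cG\chi G\|_S\leq CT^{1/2}\|G\|_{L^2L^2}.$$
The same holds for $\cG^*$. Now let $F\in\cT_h$ be arbitrary and take $G=\chi\cG F\in\cT_h$. Since $\|G\|_{L^2L^2}^2=\int\langle F,\cG^*\chi G\rangle\,dt$, we obtain
\begin{equation}\label{dualcomp}
\|\chi\cG F\|_{L^2L^2}\leq CT^{1/2}\|F\|_N.
\end{equation}

\emph{Step 3: absorption.} Take $G=0$, and put $\|F\|_{N_1}=\|F\|_N+h\|\nabla F\|_N$. Move $M$ onto $F$ in \eqref{mort}, and use \eqref{dualcomp} and \eqref{glue}. This gives
$$[u]^2\leq C\|F\|_{N_1}\|u\|_S+C\|F\|_N^2\leq C\|F\|_{N_1}\big(\|F\|_N+[u]\big).$$
Hence $[u]\leq C\|F\|_{N_1}$, and $\|\cG F\|_S\leq C\|F\|_{N_1}$.

\emph{Step 4: removing the gradient.} For $F\in\cT_h$, put
$$w=h^2(1+h^2\Delta)^{-1}F,\qquad F_1=F-(H-D_t)w=(h^{-2}+n^2/4+D_t)w.$$
Then $\cG F=w+\cG F_1$, and $\|w\|_S\leq C\|F\|_N$ by Lemma \ref{elliptic}. The operator $(1+h^2\Delta)^{-1}$ is a contraction on $L^{\tr'}$. So \eqref{grad} and Bernstein's inequality give $\|F_1\|_{N_1}\leq C\|F\|_N$. The functions $(1-\eta(\epsilon\rho))F_1$ belong to $\cT_h$ and converge to $F_1$ in $N_1$ and in $L^1L^2$ as $\epsilon\to0$. Step 3 therefore applies to $F_1$.
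\end{proof}

\section{Strichartz estimates}\label{sec:str}

We first deal with the threshold.

\begin{lemma}[Threshold conditions]\label{finish}
On any asymptotically hyperbolic manifold, the conditions in Theorem \ref{main}{\rm(b)} are necessary. If the two uniform bounds in Lemma \ref{sum} hold, then so do all the conclusions of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $\cR\neq0$. Eigenfunctions and resonant states are linearly independent, so there is $\varphi\in C_c^\infty(X)$ with $P_c\varphi=\varphi$ and $\langle\Pi\varphi,\varphi\rangle=1$. Put $F=1_{[0,\ell]}(t)\varphi$. By \eqref{K},
$$\Lambda:=\int\langle\theta(D_t)\cG F,F\rangle\,dt=\tfrac43c_0\ell^{3/2}+O(\ell)\qquad(\ell\to\infty).$$
If \eqref{str} holds with $f=0$, then $|\Lambda|\leq C\ell^{1/q'+1/\tq'}$. This forces $1/q+1/\tq\leq1/2$. If \eqref{str} holds with $F=0$, then \eqref{difference} and duality give
$$-2\im\Lambda=\Big\|\theta(H)^{1/2}\int_0^\ell e^{-isH}\varphi\,ds\Big\|^2\leq C\ell^{2/q'}.$$
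Since $\im c_0<0$, this forces $q\geq4$.

For the second assertion, Lemma \ref{sum} leaves only the low energy terms. Convolution with $\langle t\rangle^{-3/2}$ maps $L^{\tq'}$ to $L^q$ for all $q,\tq\geq2$. By the Hardy--Littlewood--Sobolev inequality, so does convolution with $\langle t\rangle^{-1/2}$ when $q,\tq$ are finite and $1/q+1/\tq\leq1/2$. The term containing $\Pi$ in \eqref{K} vanishes in $L^r/\cR$. These facts give the inhomogeneous estimates in (a) and (b). The homogeneous estimates follow in the same way from \eqref{Khom} with $(\tq,\tr)=(q,r)$, by the $TT^*$ argument for $\theta(H)^{1/2}e^{itH}P_c$.
\end{proof}

It remains to check the hypotheses of Proposition \ref{high}. The bound from $L^1L^2$ needs only \eqref{loc1} and \eqref{resT}. For the other bound, we may exchange the two pairs.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mild}]
Fix $\alpha\in C_c^\infty((0,\infty))$. Put $\sigma=\frac{n+1}2(\frac12-\frac1r)\leq1/q$, and define $\tilde\sigma$ similarly.

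For case (1), we use the short-time estimate of Burq, G\'erard and Tzvetkov \cite[Lemma 2.5]{BGT}:
$$\|U(t)U(s)^*\|_{L^1\to L^\infty}\leq C|t-s|^{-(n+1)/2},\qquad|t-s|\leq c'h.$$
Its proof is local, and is uniform under bounded geometry; see the discussion after \cite[Theorem 1.4]{HSTZ}. On an interval of length $c'h$, the Keel--Tao theorem \cite{KT} then gives uniform homogeneous and retarded estimates for the pairs $(1/\sigma,r)$ and $(1/\tilde\sigma,\tr)$. Passing from the time exponent $1/\sigma$ to $q$ by H\"older's inequality gains a factor $h^{1/q-\sigma}$.

Cut $[0,T]$ into $O(T/h)$ such intervals. The homogeneous constant for $(q,r)$ on $[0,T]$ is at most $CT^{1/q}h^{-\sigma}$. The retarded constant for two pairs is at most a multiple of the product of two such factors. Indeed, the diagonal blocks are bounded by the retarded estimate, and the other blocks by the homogeneous estimate and its dual. With $T=h^\kappa$ these factors are bounded, since $\kappa/q\geq\sigma$ and $\kappa/\tq\geq\tilde\sigma$. Also \eqref{resT} holds. Proposition \ref{high} and Lemma \ref{finish} prove case (1). By \eqref{nontrap}, Theorem \ref{main} is the case $\kappa=1$.

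For case (2), take $T=h\log(1/h)$. By \cite[Theorem 1.4]{HSTZ}, on a complete manifold of bounded geometry and non-positive curvature,
$$\|U(t)f\|_{L^{1/\sigma}([0,T];L^r)}\leq C\|f\|$$
for $2<r<\infty$ with $\sigma\leq1/2$. Order the pairs so that $(\tq,\tr)$ is not the endpoint. Then $1/\tilde\sigma>2$, and the Christ--Kiselev lemma gives \eqref{loc2} for the pairs $(1/\sigma,r)$ and $(1/\tilde\sigma,\tr)$. H\"older's inequality in time gives \eqref{loc1} and \eqref{loc2} for the original pairs, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For sufficiency take $T=1$ and $\alpha\equiv1$. Then (i) gives \eqref{loc1}, and (ii) gives \eqref{resT}. Proposition \ref{high}, Lemma \ref{sum}(a) and the homogeneous part of the proof of Lemma \ref{finish} yield the homogeneous estimate under (iii).

For the last assertion we also need \eqref{loc2}. If $(q,\tq)\neq(2,2)$, order the pairs so that $\tq>2$. Then \eqref{loc2} follows from \eqref{loc1}. If $q=\tq=2$, order them so that $\tr\leq r$. The bound into $L^2L^r$ is assumed, and the bound into $L^\infty L^2$ is dual to (i). The bound into $L^2L^{\tr}$ follows from these two by H\"older's inequality.

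Conversely, assume \eqref{str} with $F=0$. Condition (i) follows because the finitely many eigenfunctions lie in $L^r$, and (iii) follows from Lemma \ref{finish}.

Suppose that (ii) fails. Enlarging the cutoff, we may take $\chi$ as in Section \ref{sec:energy}. There are then $\lambda_l\to\infty$ and $f_l\in C_c^\infty(X)$ with $\|f_l\|\to0$ such that $u_l=R(\lambda_l)\chi f_l$ satisfies $\|\chi u_l\|=1$. Fix a large $T$ and put $h=1/\lambda_l$. For large $l$ we have $hT\leq\epsilon_0$, and Proposition \ref{morawetz} gives
$$\|u_l\|_m^2\leq CT^{1/2}\|f_l\|\,\|u_l\|_m+CT^{-1}.$$
So $\|u_l\|_m\leq CT^{-1/2}$ for large $l$. By \eqref{comm0}, the function $w=\psi u_l$ then satisfies
$$\|w\|\leq C,\qquad\|\chi w\|=1,\qquad\|(H-\lambda_l^2)w\|\leq C/T,$$
with $C$ independent of $T$. It follows that $\|(1-P_c)w\|\leq C\lambda_l^{-2}$ and $\|e^{itH}w-e^{it\lambda_l^2}w\|\leq C|t|/T$. Hence $\|\chi e^{itH}P_cw\|\geq1/2$ on a time interval of length comparable to $T$. Since $\|\chi v\|\leq C\|v\|_{L^r}$, the Strichartz estimate gives $T^{1/q}\leq C$. This is false for large $T$.
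\end{proof}

\section{Scattering and standing waves}\label{sec:nls}

\begin{proof}[Proof of Theorem \ref{scattering}]
Put $p=\gamma+1$. The pair $(p,p)$ is admissible. If $\cR=0$ or $p=4$, Theorem \ref{main} gives \eqref{str} with both pairs equal to $(p,p)$. In space-time norms,
$$\|F(u)-F(v)\|_{L^{p'}}\leq C\big(\|u\|_{L^p}+\|v\|_{L^p}\big)^{\gamma-1}\|u-v\|_{L^p}.$$
So, as in \cite{AP}, the Duhamel map is a contraction on a small ball of $L^p(\RR\times X)$. The same inequality on short time intervals gives uniqueness. By the dual homogeneous estimate, $\int_0^te^{-is\Delta}F(u(s))\,ds$ is continuous in $L^2$ and converges as $t\to\pm\infty$. This proves scattering.

In the remaining cases $\cR\neq0$ and $\gamma<3$. We first show that $\dim\cR=1$. Let $Q\geq0$ be the quadratic form of $H$, let $\phi\in\cR$ be real, and put $\psi_\epsilon=1-\eta(\epsilon\rho)$. Then
$$Q(\psi_\epsilon|\phi|)=Q(\psi_\epsilon\phi)=\int|\nabla\psi_\epsilon|^2\phi^2=O(\epsilon).$$
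The Cauchy--Schwarz inequality for $Q$ shows that $H|\phi|=0$ weakly. By Harnack's inequality, $\phi$ vanishes either nowhere or identically. Hence $\dim\cR=1$, and $\Pi=\phi\otimes\phi$ for some $\phi>0$.

Let $F(W)=|W|^{\gamma-1}W$. This is a $C^1$ map from real $L^p(X)$ to real $L^{p'}(X)$. For real $\mu$ near $0$, consider the equation
\begin{equation}\label{fixed}
W=\big(\Pi+\mu A(-i\mu)\big)F(W).
\end{equation}
At $\mu=0$ it has the solution $W_0=a\phi$, where $a^{\gamma-1}\int\phi^p=1$. The linearization there is the identity minus a rank-one operator of trace $\gamma\neq1$, so it is invertible. The implicit function theorem gives solutions $W_\mu\to W_0$ in $L^p$.

For $\mu>0$ put $w=\mu^{1/(\gamma-1)}W_\mu$. By \eqref{laurent} and \eqref{fixed}, $w=R(-i\mu)F(w)$. Thus $0\neq w\in W^1$, and $u=e^{it(n^2/4-\mu^2)}w$ solves \eqref{NLS}. Again by \eqref{laurent}, the operator $R(-i\mu)^2=-(2\mu)^{-1}\partial_\mu\big(R(-i\mu)\big)$ is $O(\mu^{-3})$ from $L^{p'}$ to $L^p$. Therefore
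$$\|w\|^2=\langle R(-i\mu)^2F(w),F(w)\rangle\leq C\mu^{-3+2\gamma/(\gamma-1)}=C\mu^{(3-\gamma)/(\gamma-1)},$$
which tends to $0$ with $\mu$. Finally, $|\langle u(t),w\rangle|=\|w\|^2$ for all $t$, whereas $e^{it\Delta}u_\pm$ tends weakly to $0$ because the spectrum is absolutely continuous. So $u$ does not scatter.
\end{proof}

\end{document}
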